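\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rmd}{{\rm d}}
\newcommand{\rmi}{{\rm i}}
\newcommand{\eqd}{\stackrel{D}{=}}
\newcommand{\halmos}{\quad\hfill\mbox{$\Box$}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\JJJ}{{\cal J}}
\newcommand{\TTT}{{\cal T}}
\newcommand{\XXX}{{\cal X}}
\newcommand{\YYY}{{\cal Y}}
\newcommand{\eins}{{\bf 1}}
\newcommand{\bfd}{{\bf d}}
\newcommand{\bfe}{{\bf e}}
\newcommand{\bft}{{\bf t}}
\newcommand{\bfx}{{\bf x}}
\newcommand{\bfmu}{\boldsymbol{\mu}}
\newcommand{\bfeta}{\boldsymbol{\eta}}
\newcommand{\bftheta}{\boldsymbol{\theta}}
\newcommand{\skal}[2]{\langle #1,#2\rangle}
\newcommand{\hPsi}{\widehat\Psi}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
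\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title{Weak and Strong Subordination of Multivariate L\'evy Processes:\\
a Pathwise Construction and Necessary and Sufficient Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Running the components of a L\'evy process $X$ on the components of an independent subordinator $T$ gives a process $X\circ T$ that need not be a L\'evy process. Buchmann, Lu and Madan introduced a substitute, the weakly subordinated process $X\odot T$. We construct $X\odot T$ pathwise, as a linear image of a strongly subordinated process, and find the exact condition for it to have finite variation. We then prove that $X\circ T$ is a L\'evy process if and only if any two dependent components of $X$ run on the same clock, null clocks aside, and that it then has the law of $X\odot T$. Its marginal distributions are those of a L\'evy process if and only if dependent components run on ordered clocks. No assumption on moments, symmetry or jump activity is made. This answers three questions of Buchmann and Lu. Finally, we ask whether the first characterisation extends to time changes that are not assumed to be subordinators. It does for Brownian motion, and we disprove it in general.
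\end{abstract}

\section{Introduction}
Subordination is a standard way to build a L\'evy process that evolves in a random operational time. The variance-gamma model of asset prices~\cite{MS90} arises in this way. Multivariate versions such as~\cite{Se08} give each asset a clock of its own, and one would like to combine different clocks with dependent driving noise.

Let $X$ be an $n$-dimensional L\'evy process and $T$ an independent $n$-dimensional subordinator. Strong subordination produces the process
\[(X\circ T)(t):=(X_1(T_1(t)),\dots,X_n(T_n(t)))\,,\quad t\ge0\,.\]
It is a L\'evy process when $X$ consists of independent blocks and $T$ has identical components within each block (see~\cite{BPS01}, their Theorem~3.3). For general $X$ and $T$, Buchmann, Lu and Madan~\cite{BLM19} defined a L\'evy process $X\odot T$ by prescribing its characteristics. Their main theorem shows that it exists, realises it by marking the jumps of $T$, and gives a sufficient condition for finite variation.

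Partial converses are known. For $n=2$, the block condition is necessary if $X$ is symmetric, if $T$ is deterministic, or if $X$ has correlated components and suitable moments exist (see~\cite{BLM19}, their Proposition~3.9). Buchmann and Lu~\cite{BL21} proved that $(T,X\circ T)\eqd(T,X\odot T)$ under the block condition. They also proved this identity when $T$ is deterministic and $X\circ T$ is a L\'evy process, and when $T$ is compound Poisson and the pair $(T,X\circ T)$ is a L\'evy process. In their Section~4 they ask the following.\\[1mm]
$\bullet$~If $X\circ T$ is a L\'evy process, must it have the law of $X\odot T$?\\
$\bullet$~For which $X$ and $T$ is $X\circ T$ a L\'evy process?\\
$\bullet$~For which $X$ and $T$ does $X\circ T$ have the marginal distributions of a L\'evy process?\\[1mm]
They also conjecture that $(T,X\circ T)$ is a L\'evy process whenever $X\circ T$ is.

We answer the three questions and prove the conjecture, in every dimension and with no further hypothesis. One instance of independent increments, or one instance of stationary increments, already forces the block condition. We also strengthen the main theorem of~\cite{BLM19}. The process $X\odot T$ is given by an explicit formula involving $2^n-1$ strongly subordinated copies of $X$, and the sufficient condition for finite variation is replaced by an exact one.

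Section~\ref{secmain} states these results. Section~\ref{secprop} develops the tools, chiefly a comparison principle that detects how far two clocks overlap, and shows that the number $2^n-1$ cannot be lowered. In Section~\ref{secclocks}, we drop the assumption that $T$ is a subordinator. The longer proofs are in Section~\ref{secproofs}.

\section{Main Results}\label{secmain}
Points of $\RR^n$ are row vectors, and $\bfe_1,\dots,\bfe_n$ is the canonical basis. Let $\JJJ$ be the family of nonempty subsets of $\{1,\dots,n\}$, and put $\pi_J\bfx:=\sum_{k\in J}x_k\bfe_k$. Relations between processes, such as $T_k=T_l$, $T_k\le T_l$ or $T_k\equiv0$, are meant to hold almost surely for all times. Our general reference is~\cite{Sa99}.

We write $X\sim L^n(\bfmu,\Sigma,\XXX)$ for a L\'evy process with $\EE e^{\rmi\skal\bftheta{X(t)}}=e^{t\Psi(\bftheta)}$, where
\begin{equation}\label{LK}
\Psi(\bftheta)=\rmi\skal\bfmu\bftheta-\frac12\bftheta\Sigma\bftheta'+\int\big(e^{\rmi\skal\bftheta\bfx}-1-\rmi\skal\bftheta\bfx\eins_{\{\|\bfx\|\le1\}}\big)\,\XXX(\rmd\bfx)\,.
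\end{equation}
The exponent of $X_k$ is $\Psi_k(\theta):=\Psi(\theta\bfe_k)$. We write $T\sim S^n(\bfd,\TTT)$ for a subordinator with drift $\bfd$ and L\'evy measure $\TTT$. Thus $T(t)=t\bfd+\sum_{s\le t}\Delta T(s)$, and for $z_1,\dots,z_n\in\CC$ with nonpositive real parts,
\begin{equation}\label{expform}
\EE\exp\Big\{\sum_kz_kT_k(t)\Big\}=\exp\Big\{t\sum_kz_kd_k+t\int\big(e^{\sum_kz_kt_k}-1\big)\,\TTT(\rmd\bft)\Big\}\,.
\end{equation}
The Laplace exponent of $T_k$ is $\Lambda_k(\lambda):=d_k\lambda+\int(1-e^{-\lambda t_k})\,\TTT(\rmd\bft)$.\\[1mm]
\noindent{\bf Layers.}~For $\bft\in[0,\infty)^n$ and $J\in\JJJ$, let $\ell_J(\bft)$ be the length of the set of $u\ge0$ for which $\{k:t_k>u\}=J$. With $\max\emptyset:=0$, we have
\begin{equation}\label{layers}
\ell_J(\bft)=\Big(\min_{k\in J}t_k-\max_{k\notin J}t_k\Big)^+\,,\qquad\sum_{J\supseteq K}\ell_J(\bft)=\min_{k\in K}t_k\,,\quad K\in\JJJ\,.
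\end{equation}
The nonzero layers are the nonzero spacings of $0,t_1,\dots,t_n$. The vector $(X_1(t_1),\dots,X_n(t_n))$ has characteristic function $e^{\bft\diamond\Psi}$ (see~\cite{BLM19}, their Proposition~2.1), where
\begin{equation}\label{diamond}
(\bft\diamond\Psi)(\bftheta):=\sum_{J\in\JJJ}\ell_J(\bft)\,\Psi(\pi_J\bftheta)\,.
\end{equation}
\noindent{\bf Weak subordination.}~We use the following form of the definition (see~\cite{BLM19}, their Definition~2.1 and Proposition~3.1).
\begin{definition}
We write $Z\eqd(T,X\odot T)$ if $Z$ is a $2n$-dimensional L\'evy process whose exponent at $(\bfeta,\bftheta)\in\RR^n\times\RR^n$ is
\begin{equation}\label{weakexpo}
\rmi\skal\bfeta\bfd+(\bfd\diamond\Psi)(\bftheta)+\int\big(e^{\rmi\skal\bfeta\bft+(\bft\diamond\Psi)(\bftheta)}-1\big)\,\TTT(\rmd\bft)\,.
\end{equation}
If the first $n$ components of $Z$ are $T$ itself, the subordination is called {\em semi-strong}.\halmos
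\end{definition}
Let $X^J$, $J\in\JJJ$, be copies of $X$ that are independent of each other and of $T$. We split the drift and each jump of $T$ into layers, and run one copy on each layer:
\begin{equation}\label{defW}
S_J(t):=t\,\ell_J(\bfd)+\sum_{s\le t}\ell_J(\Delta T(s))\,,\qquad W(t):=\sum_{J\in\JJJ}\pi_JX^J(S_J(t))\,.
\end{equation}
The first theorem is proved in Subsection~\ref{proofI}.
\begin{theorem}\label{thmlift}
Let $X\sim L^n(\bfmu,\Sigma,\XXX)$ and $T\sim S^n(\bfd,\TTT)$.\\
(i)~$S=(S_J)_{J\in\JJJ}$ is a $(2^n-1)$-dimensional subordinator, and $T_k=\sum_{J\ni k}S_J$ for $1\le k\le n$.\\
(ii)~$(T,W)\eqd(T,X\odot T)$ in the semi-strong sense.\\
(iii)~$(T,W)$ has paths of locally finite variation if and only if
\begin{equation}\label{FV}
\int_1^\infty\Lambda_k\big(-\Re\Psi_k(\theta)\big)\,\frac{\rmd\theta}{\theta^2}<\infty\,,\quad1\le k\le n\,.
\end{equation}
If~\eqref{FV} holds and $\bfd={\bf0}$, then $(T,W)$ has no drift.
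\end{theorem}
\begin{remark}
Theorem~\ref{thmlift} contains Theorem~2.1 of~\cite{BLM19}, and its proof does not use that result. Part~(ii) gives existence and the semi-strong version together. It shows that every weakly subordinated process is a linear image of a process of the block type in~\cite{BPS01}. For subordinators moving along finitely many rays, related decompositions are in~\cite{BLM19} (see their Propositions~3.5 and~3.7).

The sufficient condition for finite variation in~\cite{BLM19} is that $\bfd={\bf0}$ and $\int1\wedge\|\bft\|^{1/2}\,\TTT(\rmd\bft)<\infty$. It implies~\eqref{FV}, because $-\Re\Psi_k(\theta)\le c\theta^2$ for $\theta\ge1$ and $\int_1^\infty(1\wedge ct\theta^2)\theta^{-2}\rmd\theta\le1\wedge2\sqrt{ct}$. It is not necessary. If the $X_k$ are symmetric $\alpha$-stable and the $T_k$ are drift-less $\beta$-stable, it reads $\beta<1/2$, whereas~\eqref{FV} reads $\alpha\beta<1$.\halmos
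\end{remark}
\noindent{\bf The L\'evy property.}~Two components of $X$ are called {\em dependent} if they are not independent as processes. The next theorem is proved in Subsection~\ref{proofII}.
\begin{theorem}\label{thmlevy}
Let $X\sim L^n(\bfmu,\Sigma,\XXX)$ and $T\sim S^n(\bfd,\TTT)$ be independent, and let $Y:=X\circ T$. The following are equivalent:\\
(i)~$Y$ is a L\'evy process;\\
(ii)~for some $s,t>0$, the vectors $Y(s)$ and $Y(s+t)-Y(s)$ are independent;\\
(iii)~for some $s,t>0$, we have $Y(s+t)-Y(s)\eqd Y(t)$;\\
(iv)~whenever $X_k$ and $X_l$ are dependent, we have $T_k=T_l$, $T_k\equiv0$ or $T_l\equiv0$;\\
(v)~$(T,Y)\eqd(T,X\odot T)$ as processes.
\end{theorem}
\begin{remark}
Delete the coordinates with null clocks and group the others by equality of their clocks. By Proposition~\ref{propinter} below, (iv) says that these groups of components of $X$ are independent. Hence (iv) is the block condition of~\cite{BPS01}, and (iv)$\Rightarrow$(v) is essentially Theorem~3.1 of~\cite{BL21}. The new assertion is that each of (i)--(iii) implies~(iv). The implication (i)$\Rightarrow$(v) answers the first question of the introduction and proves the conjecture in~\cite{BL21} (see their Remark~3.6).\halmos
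\end{remark}
\noindent{\bf Marginal distributions.}~The answer to the third question is proved in Subsection~\ref{proofIII}.
\begin{theorem}\label{thmmarg}
For $X$, $T$ and $Y$ as in Theorem~\ref{thmlevy}, the following are equivalent:\\
(i)~there is a L\'evy process $L$ with $Y(t)\eqd L(t)$ for every $t\ge0$;\\
(ii)~for some $s,t>0$, the law of $Y(s+t)$ is the convolution of the laws of $Y(s)$ and $Y(t)$;\\
(iii)~for some $t>0$, we have $Y(t)\eqd(X\odot T)(t)$;\\
(iv)~whenever $X_k$ and $X_l$ are dependent, we have $T_k\le T_l$ or $T_l\le T_k$;\\
(v)~$(T(t),Y(t))\eqd(T,X\odot T)(t)$ for every $t\ge0$.
\end{theorem}
\begin{remark}
It was known that $T_1\le\dots\le T_n$ implies~(v), and that ordering is necessary in two special bivariate cases (see~\cite{BLM19}, their Propositions~3.4 and~3.10). Condition~(iv) does not require a total order. If $B,B^*$ are standard Brownian motions and $N,N^*$ are Poisson processes, all independent, it holds for $X=(B,B+B^*,B^*)$ and $T=(N,N+N^*,N^*)$.\halmos
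\end{remark}
\begin{remark}
For the $\alpha$-gamma subordinator of~\cite{Se08}, each difference $T_k-T_l$, $k\ne l$, has jumps of both signs. Let $X$ be a Brownian motion whose covariance matrix is not diagonal. Then there is no time $t>0$ at which $X\circ T$ and the weak variance-$\alpha$-gamma process $X\odot T$ have the same distribution.\halmos
\end{remark}

\section{Properties of Time-Changed L\'evy Processes}\label{secprop}
Throughout this section, $X\sim L^n(\bfmu,\Sigma,\XXX)$. A {\em clock} is a c\`adl\`ag process that starts at the origin and has nondecreasing components.\\[1mm]
\noindent{\bf Interaction terms.}~Put $\hPsi_{\{k\}}(\bftheta):=\Psi_k(\theta_k)$. For $k\ne l$ and for $\#K\ge3$, put
\begin{align*}
\hPsi_{\{k,l\}}(\bftheta)&:=-\Sigma_{kl}\theta_k\theta_l+\int(e^{\rmi\theta_kx_k}-1)(e^{\rmi\theta_lx_l}-1)\,\XXX(\rmd\bfx)\,,\\
\hPsi_K(\bftheta)&:=\int\prod_{k\in K}(e^{\rmi\theta_kx_k}-1)\,\XXX(\rmd\bfx)\,.
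\end{align*}
The integrands are $O(1\wedge\|\bfx\|^2)$. The value $\hPsi_K(\bftheta)$ depends only on $\pi_K\bftheta$, and it vanishes if $\theta_k=0$ for some $k\in K$. We abbreviate $\hPsi_{kl}(\theta_1,\theta_2):=\hPsi_{\{k,l\}}(\theta_1\bfe_k+\theta_2\bfe_l)$.
\begin{proposition}\label{propinter}
(i)~$\Psi(\pi_J\bftheta)=\sum_{\emptyset\ne K\subseteq J}\hPsi_K(\bftheta)$ for $J\in\JJJ$.\\
(ii)~If $k\ne l$ and $X_k,X_l$ are independent, then $\hPsi_K\equiv0$ for all $K\supseteq\{k,l\}$.\\
(iii)~If $k\ne l$ and $X_k,X_l$ are dependent, there is $\varepsilon>0$ with the following property. For all $\theta_1,\theta_2\in(0,\varepsilon)$, we have $\Re\Psi_k(\theta_1)<0$, and at least one of $\hPsi_{kl}(\theta_1,\theta_2)$ and $\hPsi_{kl}(\theta_1,-\theta_2)$ is nonzero.
\end{proposition}
\noindent{\bf Proof.}~Part~(i) follows from~\eqref{LK} on expanding $\prod_{k\in J}\{1+(e^{\rmi\theta_kx_k}-1)\}$. In particular, $X_k$ and $X_l$ are independent if and only if $\hPsi_{kl}\equiv0$. We distinguish three cases.

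If $\XXX(x_kx_l\ne0)=0$ and $\Sigma_{kl}=0$, then $\hPsi_K\equiv0$ for all $K\supseteq\{k,l\}$.

If $\XXX(x_kx_l\ne0)=0$ and $\Sigma_{kl}\ne0$, then $\hPsi_{kl}(\theta_1,\theta_2)=-\Sigma_{kl}\theta_1\theta_2$ and $\Sigma_{kk}>0$. The property in~(iii) holds for every $\varepsilon$.

If $\XXX(x_kx_l\ne0)>0$, choose $\varepsilon$ such that $\XXX$ charges the set where $|x_k|$ and $|x_l|$ both lie in $(0,2\pi/\varepsilon)$. For $\theta_1,\theta_2\in(0,\varepsilon)$, we get $\Re\Psi_k(\theta_1)<0$ and
\[\Re\big\{\hPsi_{kl}(\theta_1,\theta_2)+\hPsi_{kl}(\theta_1,-\theta_2)\big\}=2\int(1-\cos\theta_1x_k)(1-\cos\theta_2x_l)\,\XXX(\rmd\bfx)>0\,.\]
Thus $X_k,X_l$ are independent exactly in the first case, and (ii) and (iii) follow.\halmos\\[2mm]
\noindent{\bf Conditional laws.}~Fix $0=t_0<t_1<\dots<t_r$ and $\bftheta_j=(\theta_{j1},\dots,\theta_{jn})\in\RR^n$, $1\le j\le r$. For any process $V$, write $\delta_jV:=V(t_j)-V(t_{j-1})$. For a clock $T$, define $g=(g_1,\dots,g_n)$ by
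\begin{equation}\label{defg}
g_k(u):=\sum_{j=1}^r\theta_{jk}\eins_{\{T_k(t_{j-1})<u\le T_k(t_j)\}}\,.
\end{equation}
When $T$ is a subordinator, put $M_K:=\sum_{J\supseteq K}S_J$. By~\eqref{layers},
\begin{equation}\label{defM}
M_K(t)=t\min_{k\in K}d_k+\sum_{s\le t}\min_{k\in K}\Delta T_k(s)\,,\quad K\in\JJJ\,.
\end{equation}
\begin{proposition}\label{propcond}
If $T$ is a clock independent of $X$, and $Y=X\circ T$, then
\begin{equation}\label{condY}
\EE\big[e^{\rmi\sum_j\skal{\bftheta_j}{\delta_jY}}\,\big|\,T\big]=\exp\int_0^\infty\Psi(g(u))\,\rmd u=\exp\sum_{K\in\JJJ}\int_0^\infty\hPsi_K(g(u))\,\rmd u\,.
\end{equation}
If $T$ is a subordinator and $W$ is as in~\eqref{defW}, then
\begin{equation}\label{condW}
\EE\big[e^{\rmi\sum_j\skal{\bftheta_j}{\delta_jW}}\,\big|\,T\big]=\exp\sum_j\sum_{J\in\JJJ}\Psi(\pi_J\bftheta_j)\,\delta_jS_J=\exp\sum_{K\in\JJJ}\sum_j\hPsi_K(\bftheta_j)\,\delta_jM_K\,.
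\end{equation}
\end{proposition}
\noindent{\bf Proof.}~Given $T$, the function $g$ is a deterministic step function with bounded support, and $\sum_j\skal{\bftheta_j}{\delta_jY}=\int\skal g{\rmd X}$. The increments of $X$ over the steps of $g$ are independent, which gives the first equality in~\eqref{condY}. Applying the same argument to each of the independent copies $X^J$ gives the first equality in~\eqref{condW}. The other two follow from Proposition~\ref{propinter}(i).\halmos\\[2mm]
\noindent{\bf Overlaps.}~Fix $k\ne l$. For $\bftheta=(\theta_1,\theta_2)\in\RR^2$ and $0\le a\le u\wedge v$, put
\begin{equation}\label{defG}
G_{\bftheta}(u,v,a):=\exp\big\{u\Psi_k(\theta_1)+v\Psi_l(\theta_2)+a\hPsi_{kl}(\bftheta)\big\}\,.
\end{equation}
Consider an increment of $X_k$ over an interval of length $u$ and an increment of $X_l$ over an interval of length $v$. If the two intervals overlap in length $a$, then~\eqref{defG} is the joint characteristic function of these increments. In particular, $|G_{\bftheta}|\le1$.

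All our necessity results for subordinators come from the following comparison principle.
\begin{proposition}\label{propcompare}
Suppose $X_k$ and $X_l$ are dependent. Let $U,V,A,A'$ be finite random variables with $0\le A\le A'\le U\wedge V$. If
\[\EE\,G_{\bftheta}(U,V,A)=\EE\,G_{\bftheta}(U,V,A')\quad\mbox{for all }\bftheta\in\RR^2\,,\]
then $A=A'$ almost surely.
\end{proposition}
\noindent{\bf Proof.}~Take $\varepsilon$ from Proposition~\ref{propinter}(iii). Fix $\theta_1\in(0,\varepsilon)$ and put $c:=-\Re\Psi_k(\theta_1)/2>0$. There is a sequence of values $\theta_2\to0$ along which $\hPsi_{kl}(\bftheta)\ne0$. Since $\partial G_{\bftheta}/\partial a=\hPsi_{kl}(\bftheta)G_{\bftheta}$, the hypothesis gives, along this sequence,
\begin{equation}\label{zeroint}
\EE\int_A^{A'}G_{\bftheta}(U,V,a)\,\rmd a=0\,.
\end{equation}
The exponent in $G_{\bftheta}(U,V,a)$ can be written as
\[(U-a)\Psi_k(\theta_1)+(V-a)\Psi_l(\theta_2)+a\Psi(\theta_1\bfe_k+\theta_2\bfe_l)\,.\]
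For small $|\theta_2|$, continuity gives $\Re\Psi(\theta_1\bfe_k+\theta_2\bfe_l)\le-c$. The real part of the exponent is then at most $-cU$. So the integral in~\eqref{zeroint} has modulus at most $Ue^{-cU}\le1/c$. As $\theta_2\to0$, both $\Psi_l(\theta_2)$ and $\hPsi_{kl}(\bftheta)$ tend to $0$. By bounded convergence,
\[F(\Psi_k(\theta_1))=0\,,\quad0<\theta_1<\varepsilon\,,\qquad\mbox{where }F(z):=\EE[(A'-A)e^{zU}]\,.\]
Since $0\le A'-A\le U$, the function $F$ is holomorphic on $\{\Re z<0\}$. The function $\Psi_k$ is continuous and maps $(0,\varepsilon)$ into this half-plane. It is not constant there, because $\Psi_k(0)=0$. Hence the zeros of $F$ have an accumulation point in the half-plane, and $F\equiv0$. Now $F(-1)=0$ gives $A=A'$ almost surely.\halmos
\begin{remark}
The function $\hPsi_{kl}$, the overlap, and the idea of dividing by $\hPsi_{kl}$ come from~\cite{BLM19} (see the proof of their Proposition~3.9). There both frequencies tend to zero, and moments are needed to pass to the limit. Here $\theta_1$ stays fixed and supplies the damping factor $e^{-cU}$. Analytic continuation then removes the oscillation in $e^{U\Psi_k(\theta_1)}$.\halmos
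\end{remark}
\noindent{\bf The number of clocks.}~Formula~\eqref{defW} uses $2^n-1$ subordinates that do not depend on $T$. In general, fewer will not do.
\begin{proposition}
Let $X=(B,\dots,B)$ for a standard Brownian motion $B$, and let $V^1,\dots,V^m$ be independent L\'evy processes in $\RR^n$. Suppose that for every $n$-dimensional subordinator $T$ there is an $m$-dimensional subordinator $R$, independent of the $V^j$, with $X\odot T\eqd\sum_jV^j(R_j(\cdot))$. Then $m\ge2^n-1$.
\end{proposition}
\noindent{\bf Proof.}~Let $V^j$ have exponent $\Psi^j$ and Gaussian covariance $\Sigma^j$. Take $T(t)=t\bfe_J$, where $\bfe_J:=\sum_{k\in J}\bfe_k$, and let $R\sim S^m({\bf r},{\cal R})$ be the corresponding subordinator. By~\eqref{expform} and~\eqref{weakexpo},
\[-\tfrac12\skal{\bfe_J}\bftheta^2=\sum_jr_j\Psi^j(\bftheta)+\int\big(e^{\sum_jt_j\Psi^j(\bftheta)}-1\big)\,{\cal R}(\rmd\bft)\,.\]
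Replace $\bftheta$ by $a\bftheta$, divide by $a^2$ and let $a\to\infty$. The integrand is then $O(a^{-2}\wedge\|\bft\|)$, so the integral tends to $0$, and we obtain $\bfe_J'\bfe_J=\sum_jr_j\Sigma^j$. The left side has rank one and the $\Sigma^j$ are positive semidefinite. Hence some $\Sigma^j$ is a positive multiple of $\bfe_J'\bfe_J$. No two of the $2^n-1$ matrices $\bfe_J'\bfe_J$ are proportional, so $m\ge2^n-1$.\halmos

\section{General Time Changes}\label{secclocks}
Theorem~\ref{thmlevy} assumes that $T$ is a subordinator. In one dimension, Cinque and Orsingher~\cite{CO26} showed that an independent time change preserves the compound Poisson class only if it is a subordinator (see their Theorem~3.4). This suggests a stronger statement: if no component of $X$ is null and $T$ is an arbitrary independent clock, then $X\circ T$ is a L\'evy process if and only if $T$ is a subordinator satisfying Theorem~\ref{thmlevy}(iv). We prove this for Brownian motion and disprove it in general.\\[1mm]
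\noindent{\bf Brownian subordinates.}~The next result is proved in Subsection~\ref{proofIV}.
\begin{theorem}\label{thmBM}
Let $X\sim L^n(\bfmu,\Sigma,0)$ with $\Sigma_{kk}>0$ for all $k$, and let $T$ be a clock independent of $X$. Then $X\circ T$ is a L\'evy process if and only if $T$ is an $n$-dimensional subordinator and, whenever $\Sigma_{kl}\ne0$, we have $T_k=T_l$, $T_k\equiv0$ or $T_l\equiv0$.
\end{theorem}
\noindent{\bf A counterexample.}~Let $p(x):=ce^{-|x|}/(1+x^2)$, where $c$ makes $p$ a probability density, and put $b:=\pi c$. The triangle inequality and the convolution formula for Cauchy densities give
\[p*p(x)\le c^2e^{-|x|}\,\frac{2\pi}{4+x^2}\le2b\,p(x)\,.\]
Hence $q:=bp-\frac12p*p$ is nonnegative. Let $X$ be the bivariate compound Poisson process with L\'evy measure
\begin{equation}\label{cexX}
\XXX(\rmd\bfx):=p(x_1)p(x_2)\,\rmd x_1\rmd x_2+q(x_1)\,\rmd x_1\,\boldsymbol\delta_0(\rmd x_2)+\boldsymbol\delta_0(\rmd x_1)\,q(x_2)\,\rmd x_2\,,
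\end{equation}
where $\boldsymbol\delta_0$ is the Dirac measure at $0$. For a standard Brownian motion $B$ independent of $X$, put
\begin{equation}\label{cexT}
R_1(u):=bu+B(u)\,,\quad R_2(u):=bu-B(u)\,,\quad T_k(t):=\inf\{u\ge0:R_k(u)>t\}\,.
\end{equation}
Each $T_k$ is an inverse Gaussian subordinator. The following is proved in Subsection~\ref{proofV}.
\begin{theorem}\label{thmcex}
For $X$ and $T$ in~\eqref{cexX}--\eqref{cexT}, the components of $X$ are dependent, and $\PP(T_1(t)=T_2(t))=0$ for all $t>0$. Nevertheless, $X\circ T$ is a L\'evy process. Its components are independent compound Poisson processes with rate $1$ and jump density $p$.
\end{theorem}
\begin{remark}
By Theorem~\ref{thmlevy}, this $T$ is not a bivariate subordinator. So the hypothesis on $T$ in that theorem cannot be weakened to each $T_k$ being a subordinator, even if $X$ is symmetric and all moments of $X$ and $T$ are finite. The negative dependence of the two clocks exactly cancels the dependence caused by the common jumps of $X$. We do not determine all subordinates for which the conclusion of Theorem~\ref{thmBM} holds.\halmos
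\end{remark}

\section{Proofs}\label{secproofs}
\subsection{Proof of Theorem~\ref{thmlift}}\label{proofI}
(i)~The map $\ell:=(\ell_J)_{J\in\JJJ}$ is continuous, with $0\le\ell_J(\bft)\le\|\bft\|$. The jumps of $T$ form a Poisson point process with intensity $\rmd s\otimes\TTT$. Hence $S$ is a subordinator with drift $\ell(\bfd)$ and L\'evy measure $\TTT\circ\ell^{-1}$. Taking $K=\{k\}$ in~\eqref{layers} gives $\sum_{J\ni k}S_J=T_k$.\\[1mm]
(ii)~The paths of $(T,W)$ are c\`adl\`ag and start at the origin. For $\bfeta_j,\bftheta_j\in\RR^n$, put $z_{jJ}:=\rmi\sum_{k\in J}\eta_{jk}+\Psi(\pi_J\bftheta_j)$, so that $\Re z_{jJ}\le0$. By Part~(i) and~\eqref{condW},
\[\EE\exp\Big\{\rmi\sum_j\big(\skal{\bfeta_j}{\delta_jT}+\skal{\bftheta_j}{\delta_jW}\big)\Big\}=\prod_j\EE\exp\Big\{\sum_Jz_{jJ}S_J(t_j-t_{j-1})\Big\}\,.\]
Thus $(T,W)$ has stationary independent increments. By~\eqref{layers} and~\eqref{diamond},
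\[\sum_Jz_{jJ}\ell_J(\bft)=\rmi\skal{\bfeta_j}\bft+(\bft\diamond\Psi)(\bftheta_j)\,.\]
Applying~\eqref{expform} to $S$ shows that the exponent of $(T,W)$ is~\eqref{weakexpo}.\\[1mm]
(iii)~The process $T$ has finite variation and, by~\eqref{weakexpo}, $W_k\eqd X_k\circ T_k$ for independent $X_k,T_k$. So we may assume $n=1$ and drop the index.

We use two standard facts (see~\cite{Sa99}, his Theorems~21.9 and~30.1). First, a real L\'evy process has finite variation if and only if it has no Gaussian part and its L\'evy measure integrates $1\wedge|x|$. Since $\int_1^\infty(1-\cos\theta x)\theta^{-2}\rmd\theta$ lies between positive multiples of $1\wedge|x|$, this is equivalent to
\begin{equation}\label{FVfourier}
\int_1^\infty-\Re\psi(\theta)\,\theta^{-2}\,\rmd\theta<\infty\,,
\end{equation}
where $\psi$ is the exponent of the process. Second, if $V$ is a real L\'evy process independent of $T$, with Gaussian variance $\sigma^2$ and L\'evy measure $\nu$, then $V\circ T$ has Gaussian variance $d\sigma^2$ and L\'evy measure $d\nu+\int\PP(V(t)\in\cdot)\,\TTT(\rmd t)$ on $\RR\setminus\{0\}$.

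Write $X=L+C$. Here $L$ is a centred L\'evy process with jumps bounded by $1$, and $C$ is a linear function plus a compound Poisson process. Since $T$ is monotone, $C\circ T$ has finite variation. Hence $X\circ T$ has finite variation if and only if $L\circ T$ does.

Let $\widetilde L:=L-L'$, where $L'$ is a copy of $L$ independent of $(L,T)$. For $V\in\{L,\widetilde L\}$,
\[0\le\EE|V(t)|-\EE[1\wedge|V(t)|]\le\EE[V(t)^2]=t\,\EE[V(1)^2]\,.\]
By the two facts, $V\circ T$ therefore has finite variation if and only if
\[\big(d=0\mbox{ or $V$ has finite variation}\big)\quad\mbox{and}\quad\int_{(0,1]}\EE|V(t)|\,\TTT(\rmd t)<\infty\,.\]
These conditions are the same for $L$ and $\widetilde L$. For the first, use~\eqref{FVfourier}. For the second, note that $\EE|L(t)|\le\EE|\widetilde L(t)|\le2\EE|L(t)|$, by Jensen's inequality and the triangle inequality.

Let $\Psi_L$ be the exponent of $L$. The exponent of $\widetilde L\circ T$ is the real function $-\Lambda(-2\Re\Psi_L)$. With $\gamma:=2\XXX(|x|>1)$, we have $-\Re\Psi_L\le-\Re\Psi\le-\Re\Psi_L+\gamma$. As $\Lambda$ is nondecreasing and subadditive,
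\[\tfrac12\Lambda(-2\Re\Psi_L)\le\Lambda(-\Re\Psi)\le\Lambda(-2\Re\Psi_L)+\Lambda(\gamma)\,.\]
So~\eqref{FVfourier} for $\widetilde L\circ T$ is equivalent to~\eqref{FV}.

Finally, suppose that $d=0$ and~\eqref{FV} holds. The L\'evy measure $\YYY=\int\PP(X(t)\in\cdot)\,\TTT(\rmd t)$ of $X\circ T$ integrates $1\wedge|y|$. By Fubini's theorem, the exponent of $X\circ T$ is
\[\int(e^{t\Psi(\theta)}-1)\,\TTT(\rmd t)=\int(e^{\rmi\theta y}-1)\,\YYY(\rmd y)\,,\]
so there is no drift.\halmos

\subsection{Proof of Theorem~\ref{thmlevy}}\label{proofII}
We first recall an elementary fact.
\begin{lemma}\label{lemsign}
If $D$ is a real L\'evy process with $D(s)\ge0$ almost surely for one $s>0$, then $D$ is nondecreasing. If $D(s)=0$ almost surely, then $D\equiv0$.
\end{lemma}
\noindent{\bf Proof.}~For each integer $m\ge1$, $D(s)$ is a sum of $m$ independent copies of $D(s/m)$. So $D(s/m)\ge0$ almost surely. Hence $D$ is nondecreasing along the rational multiples of $s$, and everywhere by right-continuity. For the second claim, apply the first to $D$ and $-D$.\halmos\\[2mm]
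Clearly, (v) implies~(i), and (i) implies both (ii) and~(iii).\\[1mm]
(iv)$\Rightarrow$(v). By Theorem~\ref{thmlift}(ii), it suffices to show that~\eqref{condY} and~\eqref{condW} agree. We prove that, for each $K\in\JJJ$,
\begin{equation}\label{termK}
\int_0^\infty\hPsi_K(g(u))\,\rmd u=\sum_j\hPsi_K(\bftheta_j)\,\delta_jM_K\,.
\end{equation}
We may assume $\hPsi_K\not\equiv0$. By Proposition~\ref{propinter}(ii), any two distinct components of $X$ indexed by $K$ are then dependent. If $T_k\equiv0$ for some $k\in K$, then $g_k\equiv0$ and $M_K\equiv0$, so both sides of~\eqref{termK} vanish. Otherwise, by~(iv) and~\eqref{defM}, all $T_k$ with $k\in K$ are equal to $M_K$. Then $\pi_Kg$ equals $\pi_K\bftheta_j$ on $(M_K(t_{j-1}),M_K(t_j)]$ and vanishes outside these intervals. This gives~\eqref{termK}.

For the remaining two implications, fix $k\ne l$ such that $X_k,X_l$ are dependent and neither $T_k$ nor $T_l$ is null. Put $D:=T_l-T_k$ and $T^*:=T(s+t)-T(s)$. We must show that $D\equiv0$. By Lemma~\ref{lemsign}, each of $T_k,T_l$ increases with positive probability on every time interval of positive length.\\[1mm]
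(ii)$\Rightarrow$(iv). Put $U:=T_k(s)$ and $V:=T_l^*$. The intervals $(0,T_k(s)]$ and $(T_l(s),T_l(s+t)]$ overlap in length
\begin{equation}\label{overlap}
A':=(T_k(s)-T_l(s))^+\wedge T_l^*\,.
\end{equation}
Hence $(Y_k(s),Y_l(s+t)-Y_l(s))$ has characteristic function $\EE G_{\bftheta}(U,V,A')$. Since $U$ and $V$ are independent, the product of the two marginal characteristic functions is $\EE G_{\bftheta}(U,V,0)$. By~(ii), these are equal, so Proposition~\ref{propcompare} gives $A'=0$ almost surely.

Now $T_l^*$ is independent of $T(s)$ and is positive with positive probability. Therefore $D(s)\ge0$ almost surely. Exchanging $k$ and $l$ gives $D(s)=0$ almost surely, and $D\equiv0$ by Lemma~\ref{lemsign}.\\[1mm]
(iii)$\Rightarrow$(iv). Put $U:=T_k^*$ and $V:=T_l^*$. Let $A$ be the length of the overlap of
\[I_1:=(0,U]\quad\mbox{and}\quad I_2:=(D(s),D(s)+V]\,.\]
The increment of $(Y_k,Y_l)$ over $(s,s+t]$ has characteristic function $\EE G_{\bftheta}(U,V,A)$. Since $T^*\eqd T(t)$, the vector $(Y_k(t),Y_l(t))$ has characteristic function $\EE G_{\bftheta}(U,V,U\wedge V)$. By~(iii) and Proposition~\ref{propcompare}, $A=U\wedge V$ almost surely.

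The event $E:=\{U>0,V>0\}$ is independent of $D(s)$. It has positive probability, because $T_k$ may increase in the first half of $(s,s+t]$ and, independently, $T_l$ in the second half. Almost surely on $E$, one of $I_1,I_2$ contains the other. This forces $U>V$ if $D(s)>0$, and $V>U$ if $D(s)<0$.

Suppose $D\not\equiv0$. After exchanging $k$ and $l$ if necessary, $\PP(D(s)>0)>0$. By independence, $U>V$ almost surely on $E$, and hence $\PP(D(s)<0)=0$. By Lemma~\ref{lemsign}, $D$ is nondecreasing, so $V\ge U$ almost surely. This contradicts $U>V$ on $E$.\halmos

\subsection{Proof of Theorem~\ref{thmmarg}}\label{proofIII}
Clearly, (v) implies both (i) and~(iii), and (i) implies~(ii).\\[1mm]
(iv)$\Rightarrow$(v). By~\eqref{layers}, \eqref{diamond} and Proposition~\ref{propinter}(i),
\[\EE\big[e^{\rmi\skal\bftheta{Y(t)}}\,\big|\,T\big]=\exp\sum_{K\in\JJJ}\hPsi_K(\bftheta)\min_{k\in K}T_k(t)\,.\]
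In view of~\eqref{condW} and Theorem~\ref{thmlift}(ii), it suffices to show that $M_K=\min_{k\in K}T_k$ whenever $\hPsi_K\not\equiv0$. For such $K$, Proposition~\ref{propinter}(ii) and~(iv) show that the $T_k$, $k\in K$, are totally ordered. Let $T_l$ be the smallest. By Lemma~\ref{lemsign}, each $T_k-T_l$ with $k\in K$ is nondecreasing. So $T_l$ has the smallest drift and, at every time, the smallest jump. By~\eqref{defM}, $M_K=T_l$.

Now fix $k\ne l$ with $X_k,X_l$ dependent. Put $D:=T_l-T_k$ and, for $s,t>0$,
\[T^*:=T(s+t)-T(s)\,,\qquad A(s,t):=T_k(s)\wedge T_l(s)+T_k^*\wedge T_l^*\,.\]
We always have $A(s,t)\le T_k(s+t)\wedge T_l(s+t)$. We claim that $D$ or $-D$ is nondecreasing if, for one pair $s,t>0$,
\begin{equation}\label{additive}
A(s,t)=T_k(s+t)\wedge T_l(s+t)\quad\mbox{almost surely}\,.
\end{equation}
Indeed, put $D^*:=T_l^*-T_k^*$. As $2(x\wedge y)=x+y-|x-y|$, \eqref{additive} says that $|D(s)|+|D^*|=|D(s)+D^*|$, that is, $D(s)D^*\ge0$. If neither $D$ nor $-D$ is nondecreasing, then Lemma~\ref{lemsign} shows that the independent events $\{D(s)>0\}$ and $\{D^*<0\}$ both have positive probability. This is a contradiction. It remains to derive~\eqref{additive} from each of (ii) and~(iii).\\[1mm]
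(ii)$\Rightarrow$(iv). Put $U:=T_k(s+t)$ and $V:=T_l(s+t)$. The vector $T^*$ is independent of $T(s)$ and has the law of $T(t)$. So the product of the characteristic functions of $(Y_k,Y_l)$ at times $s$ and $t$ is $\EE G_{\bftheta}(U,V,A(s,t))$. The characteristic function at time $s+t$ is $\EE G_{\bftheta}(U,V,U\wedge V)$. Proposition~\ref{propcompare} gives~\eqref{additive}.\\[1mm]
(iii)$\Rightarrow$(iv). Put $U:=T_k(t)$, $V:=T_l(t)$ and $M:=M_{\{k,l\}}$. By~\eqref{defM}, each increment of $M$ is at most the corresponding increments of $T_k$ and $T_l$. Hence
\[M(t)\le A(t/2,t/2)\le U\wedge V\,.\]
By~\eqref{condW}, $(W_k(t),W_l(t))$ has characteristic function $\EE G_{\bftheta}(U,V,M(t))$. That of $(Y_k(t),Y_l(t))$ is $\EE G_{\bftheta}(U,V,U\wedge V)$. By~(iii) and Proposition~\ref{propcompare}, $M(t)=U\wedge V$ almost surely. This gives~\eqref{additive} for the pair $(t/2,t/2)$.\halmos

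\subsection{Proof of Theorem~\ref{thmBM}}\label{proofIV}
Sufficiency follows from Theorem~\ref{thmlevy}. Suppose that $Y=X\circ T$ is a L\'evy process.\\[1mm]
{\it Step 1: if the $X_k$, $k\in C$, are independent, then $(T_k)_{k\in C}$ is a subordinator.} We use analytic continuation as in~\cite{CO26} (see their Lemma~3.5). By~\eqref{condY} and the L\'evy property of $Y$,
\[\EE\exp\sum_j\sum_{k\in C}z_{jk}\,\delta_jT_k=\prod_j\EE\exp\sum_{k\in C}z_{jk}T_k(t_j-t_{j-1})\]
whenever each $z_{jk}$ lies on the curve $\{\rmi\mu_k\theta-\Sigma_{kk}\theta^2/2:\theta>0\}$. These curves lie in $\{\Re z<0\}$, where both sides are holomorphic in each variable. Applying the identity theorem to one variable at a time extends the equality to all $z_{jk}<0$. By uniqueness of Laplace transforms, $(T_k)_{k\in C}$ has stationary independent increments. In particular, each $T_k$ is a subordinator, so it is either null or tends to infinity almost surely.\\[1mm]
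{\it Step 2: if $\Sigma_{kl}\ne0$ and neither $T_k$ nor $T_l$ is null, then $T_k=T_l$.} Put $m_k:=\mu_k/\Sigma_{kk}$ and
\[f_k(x):=\begin{cases}(1-e^{-2m_kx})/m_k\,,&m_k\ne0\,,\\ \arctan x\,,&m_k=0\,.\end{cases}\]
Then $f_k$ is strictly increasing. For all $u\ge0$, we have $\EE f_k(X_k(u))=0$, and $\EE|f_k(X_k(u))|$ is bounded in $u$. Indeed, $\EE e^{-2m_kX_k(u)}=1$, and $X_k$ is symmetric if $m_k=0$.

For $s,t>0$, put $\xi:=Y_k(s)$ and $\zeta:=Y_l(s+t)-Y_l(s)$. The variables $f_k(\xi)$ and $f_l(\zeta)$ are integrable, and they are centred given $T$. They are independent, so their product is integrable with mean zero.

Given $T$, the pair $(\xi,\zeta)$ is normal with covariance $\Sigma_{kl}A'$, where $A'$ is the overlap in~\eqref{overlap}. On $\{A'=0\}$, we thus have $\EE[f_k(\xi)f_l(\zeta)\,|\,T]=0$. On $\{A'>0\}$, argue conditionally on $T$. Then $\xi$ is nondegenerate, and $\zeta=\beta\xi+\zeta'$ with $\zeta'$ independent of $\xi$ and $\beta\Sigma_{kl}>0$. The function $x\mapsto\EE f_l(\beta x+\zeta')$ is strictly increasing if $\beta>0$ and strictly decreasing if $\beta<0$. Two strictly increasing functions of a nondegenerate random variable have positive covariance. Hence $\Sigma_{kl}\,\EE[f_k(\xi)f_l(\zeta)\,|\,T]>0$ on $\{A'>0\}$.

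It follows that $A'=0$ almost surely. Letting $t\to\infty$ through the integers in~\eqref{overlap} gives $T_k(s)\le T_l(s)$ almost surely. By symmetry and right-continuity, $T_k=T_l$.\\[1mm]
{\it Step 3.} Let $C$ contain one index from each class of equal non-null components of $T$. By Step~2, the $X_k$, $k\in C$, are uncorrelated and hence independent. By Step~1, $(T_k)_{k\in C}$ is a subordinator. Every other component of $T$ is null or repeats one of these, so $T$ is a subordinator.\halmos

\subsection{Proof of Theorem~\ref{thmcex}}\label{proofV}
The measure~\eqref{cexX} charges $\{x_1x_2\ne0\}$, so $X_1$ and $X_2$ are dependent. We have $R_k(T_k(t))=t$. Thus $T_1(t)=T_2(t)=u$ implies $u=t/b$ and $B(t/b)=0$, which has probability zero for $t>0$.

Put $\phi(\theta):=\int(1-\cos\theta x)p(x)\,\rmd x\in[0,2]$, and write $\phi_k:=\phi(\theta_k)$. Since $p$ is even, the exponent of $X$ is
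\begin{align}
\Psi(\theta_1,\theta_2)&=(1-\phi_1)(1-\phi_2)-1-\sum_{k=1}^2\Big\{b\phi_k+\tfrac12\big((1-\phi_k)^2-1\big)\Big\}\nonumber\\
&=-b(\phi_1+\phi_2)-\tfrac12(\phi_1-\phi_2)^2\,.\label{cexPsi}
\end{align}
Fix $t_j$ and $\bftheta_j$ as in~\eqref{defg}, and put $\kappa:=\sum_{j,k}\phi(\theta_{jk})(t_j-t_{j-1})$. With $Y=X\circ T$, the theorem follows once we show that
\begin{equation}\label{cexgoal}
\EE\exp\Big\{\rmi\sum_j\skal{\bftheta_j}{\delta_jY}\Big\}=e^{-\kappa}\,.
\end{equation}
We use an exponential martingale, in the manner of the usual proof of Knight's theorem (see~\cite{RY99}, their Section~V.1).

The $T_k(t_j)$ are finite stopping times for the augmented filtration of $B$. So $h_k:=\phi(g_k)$ is a bounded, nonnegative, predictable step process that vanishes after $T_k(t_r)$. Put $H(u):=\int_0^u(h_1-h_2)\,\rmd B$. By~\eqref{cexT},
\begin{align*}
H(u)+b\int_0^u(h_1+h_2)\,\rmd v&=\int_0^uh_1\,\rmd R_1+\int_0^uh_2\,\rmd R_2\\
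&=\sum_{j,k}\phi(\theta_{jk})\big\{R_k(u\wedge T_k(t_j))-R_k(u\wedge T_k(t_{j-1}))\big\}\,.
\end{align*}
The term in braces is $0$ if $u\le T_k(t_{j-1})$. Otherwise it is at most $t_j-t_{j-1}$, with equality once $u\ge T_k(t_j)$. Therefore
\begin{equation}\label{cexH}
H\le\kappa\,,\qquad H(\infty)+b\int_0^\infty(h_1+h_2)\,\rmd v=\kappa\,.
\end{equation}
The local martingale ${\cal E}(u):=\exp\{H(u)-\frac12\int_0^u(h_1-h_2)^2\,\rmd v\}$ is thus bounded, and $\EE\,{\cal E}(\infty)=1$. By~\eqref{cexPsi} and~\eqref{cexH},
\[\exp\int_0^\infty\Psi(g(v))\,\rmd v=\exp\Big\{-b\int_0^\infty(h_1+h_2)\,\rmd v-\frac12\int_0^\infty(h_1-h_2)^2\,\rmd v\Big\}=e^{-\kappa}\,{\cal E}(\infty)\,.\]
Taking expectations and using~\eqref{condY} gives~\eqref{cexgoal}.\halmos

\end{document}
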